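\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\g}{\mathbf{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Sublinear equations and generalized energy]{Sublinear elliptic equations and generalized energy: general nonlinearities and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

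\begin{abstract}
Seesanea and Verbitsky characterized the measures for which the equation $\LL u=\sigma u^q+\mu$, $0<q<1$, with $\LL$ linear and symmetric, has a positive solution of finite generalized energy. We treat
\[
-\operatorname{div}\A(x,\nabla u)=f(x,u)\,\sigma\quad\text{in}\;\;\Omega,
\]
where the operator is of $p$-Laplace type, $f(x,t)/t^{p-1}$ is nonincreasing in $t$, and $\partial\Omega$ is arbitrary. One capacitary integral, taken at two thresholds, gives a necessary and a sufficient condition for the existence of a solution with zero boundary values and $\int_\Omega|\nabla u|^pu^{\gamma-1}dx<\infty$, $\gamma>0$. Both thresholds are optimal for the Laplacian. If $f(x,t)/t^q$ is nonincreasing for some $q<p-1$, the two conditions are equivalent and the solution is unique.

In the original setting with $\mu=0$, we also find the best constant in the upper energy estimate for all $q$ and $\gamma$, and in the lower estimate for a range that contains all $\gamma\ge1$.
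\end{abstract}
\maketitle

\section{Introduction}\label{Sect:Intro}
This paper deals with positive solutions of the problem
\begin{equation}\label{problem}
\LL u=f(x,u)\,\sigma\quad\text{in}\;\;\Omega,\qquad u=0\;\;\text{on}\;\;\partial\Omega,
\end{equation}
whose generalized energy, or $\gamma$-energy,
\[
\EE_\gamma[u]:=\int_\Omega|\nabla u|^pu^{\gamma-1}\,dx,\qquad\gamma>0,
\]
is finite. Here $1<p<\infty$, and $\Omega\subseteq\R^n$, $n\ge2$, is a $p$-hyperbolic domain. This allows every bounded domain, and every domain if $p<n$. For $p=2$ it means that $\Omega$ has a Green function.

The operator is $\LL u:=-\operatorname{div}\A(x,\nabla u)$, where $\A$ is a Carath\'eodory map such that
\begin{gather*}
\A(x,\xi)\cdot\xi\ge m|\xi|^p,\qquad|\A(x,\xi)|\le M|\xi|^{p-1},\\
(\A(x,\xi)-\A(x,\zeta))\cdot(\xi-\zeta)>0,\qquad\A(x,\lambda\xi)=\lambda|\lambda|^{p-2}\A(x,\xi),
\end{gather*}
for $\xi\ne\zeta$ and $\lambda\ne0$, with constants $0<m\le M$. By the \emph{linear case} we mean that $p=2$ and $\A(x,\xi)=\A(x)\xi$ with a symmetric matrix $\A(x)$. In that case $\g\nu$ is the Green potential of a measure $\nu$, and $\E_s[\nu]:=\int_\Omega(\g\nu)^s\,d\nu$.

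The measure $\sigma$ belongs to $\M_0^+(\Omega)$, the class of nonnegative Radon measures that do not charge sets of capacity zero. Our standing assumptions on $f\colon\Omega\times(0,\infty)\to[0,\infty)$ are:
\begin{itemize}
\item[(f1)] $f$ is Borel, continuous in $t$, and the measure $\sigma_t:=f(\cdot,t)\,\sigma$ is locally finite for every $t>0$;
\item[(f2)] $f(x,t)/t^{p-1}$ is nonincreasing in $t$, and for $x$ in a set of positive $\sigma$-measure it tends to $+\infty$ as $t\to0$.
\end{itemize}
This is the monotonicity condition of Brezis and Oswald \cite{BrO}. We call $f$ \emph{uniformly sublinear} if, in addition,
\begin{equation}\label{uniform}
f(x,t)/t^{q}\ \text{ is nonincreasing in $t$ for some constant }q<p-1.
\end{equation}
The function $f$ need not be monotone, and it may be arbitrarily singular at $t=0$. We put $\kappa:=\gamma+p-1$ and understand the boundary condition as $u^{\kappa/p}\in\dot W_0^{1,p}(\Omega)$; see Definition \ref{def:sol}.

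Our starting point is the theorem of Seesanea and Verbitsky \cite[Theorem 1.1]{SV}. In the linear case, for $0<q<1$ and $\sigma\ne0$, the equation $\LL u=\sigma u^q+\mu$ has a positive solution of finite $\gamma$-energy if and only if
\begin{equation}\label{SVcond}
\E_s[\sigma]<\infty\quad\text{and}\quad\E_\gamma[\mu]<\infty,\qquad s:=\frac{\gamma+q}{1-q}.
\end{equation}
They proved uniqueness for $\gamma=1$.

Later work on this criterion also concerns powers. Finite sums of positive powers were treated by Hara and Seesanea \cite{HS} for the $p$-Laplacian on $\R^n$, and by May and Seesanea \cite{MS} for nonlocal operators; see \cite{SHS} for bounded solutions. For $\mu=0$ and bounded $\Omega$, Hara obtained the criterion for weighted $p$-Laplacians when $0<q<p-1$ \cite{H1}, and when $-1<q<0$ and $\gamma=1$ \cite{H2}. Uniqueness beyond $\gamma=1$ is known when the Green function is quasi-metrically modifiable \cite{V}, and for quasilinear equations on $\R^n$ \cite{PV}. For general $f$ there are spectral conditions for solvability under compactness assumptions \cite{BrO, Kl}, but they do not describe when the energy is finite.

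For general $f$ the measures $\sigma_t$ are not multiples of one another, and each has to be tested at its own level $t$. For $\nu\in\M_0^+(\Omega)$ and $\lambda>0$, call a Borel set $E\subseteq\Omega$ \emph{admissible} for $(\nu,\lambda)$ if
\[
\nu(F\setminus E)\le\lambda\capa(F)\quad\text{for all Borel sets }F\subseteq\Omega,
\]
where $\capa$ is the $p$-capacity relative to $\Omega$. Let $\cc(\nu,\lambda)$ be the infimum of $\capa(E)$ over admissible sets. It measures how much must be removed from $\Omega$ before $\nu$ satisfies Maz'ya's condition with constant $\lambda$. Set
\begin{equation}\label{def:I}
I_\gamma(\varepsilon):=\int_0^\infty\cc(\sigma_t,\varepsilon t^{p-1})\,d(t^\kappa),\qquad\varepsilon>0.
\end{equation}
By (f2) the integrand is nonincreasing in $t$. Our main result involves the two thresholds
\[
\Lambda:=\frac{M^p}{m^{p-1}},\qquad\varepsilon_0:=\frac{m\gamma(p-1)^{p-1}}{\kappa^p}.
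\]

\begin{Thm}\label{thm-main}
Let $\gamma>0$, and assume {\rm(f1)} and {\rm(f2)}.
\begin{itemize}
\item[(i)] If \eqref{problem} has a solution $u$ of finite $\gamma$-energy, then
\[
I_\gamma(\Lambda)\le\kappa^p(p-1)^{1-p}\,\EE_\gamma[u]<\infty.
\]
\item[(ii)] If $I_\gamma(\varepsilon)<\infty$ for some $\varepsilon<\varepsilon_0$, then \eqref{problem} has a solution of finite $\gamma$-energy, and every such solution satisfies
\begin{equation}\label{apriori}
m\gamma\,(1-\varepsilon/\varepsilon_0)\,\EE_\gamma[u]\le\Lambda\,I_\gamma(\varepsilon).
\end{equation}
\item[(iii)] For $\LL=-\Delta$ in $\R^n$, $n\ge3$, the thresholds $\Lambda=1$ and $\varepsilon_0=\gamma/(\gamma+1)^2$ are optimal. A solution of finite $\gamma$-energy may exist although $I_\gamma(\varepsilon)=\infty$ for all $\varepsilon<1$, and may fail to exist although $I_\gamma(\varepsilon_0)<\infty$.
\end{itemize}
\end{Thm}

By (iii), no single threshold gives an exact criterion for the whole Brezis--Oswald class. Under \eqref{uniform}, every threshold does.

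\begin{Thm}\label{thm-iff}
Let $\gamma>0$, and let $f$ be uniformly sublinear. Then \eqref{problem} has a solution $u$ of finite $\gamma$-energy if and only if $I_\gamma(1)<\infty$. This solution is unique, and
\[
C^{-1}I_\gamma(1)\le\EE_\gamma[u]\le C\,I_\gamma(1),\qquad C=C(p,q,\gamma,m,M).
\]
\end{Thm}

In particular, solvability depends on the operator only through $p$. In the linear case the criterion can be written with Green potentials alone.

\begin{Thm}\label{thm-green}
In the linear case, let $f$ be uniformly sublinear, and suppose that $f(x,t)/t^{q_0}$ is nondecreasing in $t$ for some $q_0>-\gamma$. Then \eqref{problem} has a solution $u$ of finite $\gamma$-energy if and only if
\[
J_\gamma:=\int_0^\infty\sigma_t\big(\{\g\sigma_t>t\}\big)\,t^{\gamma-1}\,dt<\infty.
\]
Moreover, $\EE_\gamma[u]\approx J_\gamma$, with constants depending only on $q,q_0,\gamma,m,M$.
\end{Thm}

For $f=t^q$ we have $J_\gamma=\E_s[\sigma]/(\gamma+q)$, and the theorem of \cite{SV} follows (Remark \ref{rem-sums}). Theorem \ref{thm-green} also covers variable exponents $t^{q(x)}$ and infinite sums of powers, with exponents in a compact subset of $(-\gamma,1)$, and functions such as $\log(1+t^q)$.

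Our next result sharpens \cite{SV} in its own setting. For $\LL u=\sigma u^q$ with $\LL$ a weighted Laplacian, Hara \cite[Theorem 1.1]{H1} showed that the ratio in \eqref{ratio} below lies between $(1-q)^s$ and $\big((\gamma+1)^2/(4\gamma)\big)^s$. We determine the optimal bounds.

\begin{Thm}\label{thm-sharp}
In the linear case, let $0<q<1$, $\gamma>0$, $s=\frac{\gamma+q}{1-q}$ and $0<\E_s[\sigma]<\infty$. Let $u$ be the solution of $\LL u=\sigma u^q$ of finite $\gamma$-energy, and put
\begin{equation}\label{ratio}
R[\sigma]:=\frac{\gamma}{\E_s[\sigma]}\int_\Omega(\A\nabla u\cdot\nabla u)\,u^{\gamma-1}dx,\qquad K:=\frac{(1-q)(\gamma+q)}{\gamma}.
\end{equation}
\begin{itemize}
\item[(i)] We have $R[\sigma]\le\max(1,K)^s$.
\item[(ii)] If $\gamma(\gamma+q-1)\ge q^2$, which holds for all $\gamma\ge1$, or if $\gamma+q\le1-q^2$, then $R[\sigma]\ge\min(1,K)^s$.
\item[(iii)] These constants are best possible for every $\Omega$ and $\LL$. When $\gamma+q=1$, the inequality in {\rm(ii)} fails for some $\sigma$.
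\end{itemize}
\end{Thm}

We do not know the best lower constant for the parameters excluded in (ii). Finally, here is a case in which \eqref{def:I} can be evaluated geometrically. Write $d(x):=\operatorname{dist}(x,\partial\Omega)$.

\begin{Cor}\label{cor-hardy}
Let $\Omega$ be a bounded domain in which
\[
\int_\Omega|\varphi|^pd^{-p}\,dx\le C_H\int_\Omega|\nabla\varphi|^p\,dx,\qquad\varphi\in C_0^\infty(\Omega).
\]
Let $a>-p$ and $-\infty<q<p-1$. Then $\LL u=d^au^q$ has a solution of finite $\gamma$-energy if and only if $\int_\Omega d^{\,b\kappa-p}\,dx<\infty$, where $b:=\frac{a+p}{p-1-q}$.
\end{Cor}

Take $p=2$, $\gamma=1$ and $a=0$. In a smooth domain we recover the condition $q>-3$ of Lazer and McKenna \cite{LM}; see \cite{SZ} for a variational condition with general coefficients. In the von Koch snowflake, where Hardy's inequality holds by \cite{An}, the condition becomes $q>1-4\log3/\log4$.

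Let us describe the proofs. Theorem \ref{thm-main} rests on two inequalities between $\cc(\sigma_t,\varepsilon t^{p-1})$ and the capacity of $\{u>t\}$, which we integrate by means of Maz'ya's capacitary inequality. Both come from the Picone inequality, whose use in this context we take from \cite{SV, HS, H1, H2}. Capacitary conditions for the related trace inequalities go back to Maz'ya and Netrusov \cite{MN}. Solutions are constructed by truncation, as in \cite{BO}. Since $\LL$ need not be variational, uniqueness is derived from an identity of Kato type and a moment argument. Theorem \ref{thm-sharp} follows from two identities in which the gradient terms form a perfect square. The first of them is a variant of the identity in \cite{BrO}.

Section \ref{Sect:Prelim} contains background material, and Section \ref{Sect:Energy} the comparison principle. Theorems \ref{thm-main}--\ref{thm-green} and Corollary \ref{cor-hardy} are proved in Section \ref{Sect:Soln}, and Theorem \ref{thm-sharp} in Section \ref{Sect:Sharp}.

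\section{Preliminaries}\label{Sect:Prelim}
\subsection{Function spaces}
That $\Omega$ is $p$-hyperbolic means that $\|\varphi\|_{L^p(F)}\le C_F\|\nabla\varphi\|_{L^p(\Omega)}$ for all $\varphi\in C_0^\infty(\Omega)$ and compact $F\subset\Omega$. The completion $\D:=\dot W_0^{1,p}(\Omega)$ of $C_0^\infty(\Omega)$ in the norm $\|\nabla\varphi\|_{L^p}$ is then a reflexive space embedded in $W^{1,p}_{loc}(\Omega)$. We always use quasicontinuous representatives, and set
\[
\capa(E):=\inf\{\|\nabla\varphi\|_{L^p}^p:\ \varphi\in\D,\ \varphi\ge1\text{ q.e. on }E\}.
\]
A Lipschitz function of finitely many elements of $\D$ belongs to $\D$ if it vanishes at the origin. Every $\varphi\in\D$ is the limit, in $\D$ and q.e., of a sequence in $C_0^\infty(\Omega)$, which can be taken uniformly bounded if $\varphi$ is bounded.

\subsection{$\A$-superharmonic functions}
We refer to \cite{HKM} for the following facts. An $\A$-superharmonic function $u$ is lower semicontinuous, quasicontinuous and finite q.e. If $u\ge0$ and $u\not\equiv0$, then $u$ is locally bounded away from zero. The truncations $\min(u,k)$ lie in $W^{1,p}_{loc}(\Omega)$ and define $\nabla u$ a.e., and $\omega[u]:=\LL u$ is a nonnegative Radon measure. An inequality between $\A$-superharmonic functions that holds a.e. holds everywhere.

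For $\nu\in\M_0^+(\Omega)$ we write $\nu\in\D^*$ if $\D$ embeds in $L^1(\Omega,d\nu)$. The equation $\LL u=\nu$ then has a unique weak solution in $\D$. Its $\A$-superharmonic representative $\W\nu$ increases with $\nu$.

\subsection{Green potentials}
In the linear case we use two classical facts. The maximum principle says that $\g\nu\le t$ on $\operatorname{supp}\nu$ implies $\g\nu\le t$ in $\Omega$. The weak-type estimate is
\begin{equation}\label{weak}
\capa(\{\g\nu>t\})\le\frac{\nu(\Omega)}{mt},\qquad t>0.
\end{equation}

\subsection{Some known results}
\begin{Thm}[\cite{KKT}]\label{thm-KKT}
If $u$ is $\A$-superharmonic and $\omega[u]\in\M_0^+(\Omega)$, then
\[
\int_\Omega\A(x,\nabla u)\cdot\nabla(h(u)\varphi)\,dx=\int_\Omega h(u)\varphi\,d\omega[u]
\]
for all $\varphi\in C_0^1(\Omega)$ and all compactly supported Lipschitz functions $h$.
\end{Thm}

\begin{Thm}[\cite{HKM, TW}]\label{thm-TW}
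Suppose that nonnegative $\A$-superharmonic functions $u_j$ converge a.e. to a function that is finite a.e. Then the limit has an $\A$-superharmonic representative $u$, and $\omega[u_j]\to\omega[u]$ in the sense of distributions.
\end{Thm}

\begin{Thm}[{\cite[Sect. 2.3]{M}}]\label{thm-Mazya}
For every $\varphi\in\D$,
\[
\int_0^\infty\capa(\{|\varphi|>t\})\,d(t^p)\le\frac{p^p}{(p-1)^{p-1}}\int_\Omega|\nabla\varphi|^p\,dx.
\]
\end{Thm}

\begin{Thm}[{\cite[Sect. 3]{SV}}]\label{thm-SV}
In the linear case, let $u=\g\omega$, where $\omega\ne0$ is a nonnegative Radon measure, and let $\gamma>0$. The conditions $\E_\gamma[\omega]<\infty$, $\EE_\gamma[u]<\infty$ and $u^{(\gamma+1)/2}\in\D$ are equivalent, and they imply $\omega\in\M_0^+(\Omega)$.
\end{Thm}

The next two lemmas are also essentially known; see \cite{H1, H2} for bounded domains.

\begin{Lem}\label{lem-picone}
Let $u>0$ be $\A$-superharmonic, with $\omega:=\omega[u]\in\M_0^+(\Omega)$. Then, for every Borel set $E\subseteq\Omega$,
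\begin{equation}\label{picone}
\int_Eu^{1-p}\,d\omega\le\Lambda\capa(E),\qquad\int_E|\nabla\log u|^p\,dx\le C\capa(E).
\end{equation}
\end{Lem}
\begin{proof}
Let $\varphi\in C_0^\infty(\Omega)$ and $X:=|\varphi||\nabla u|/u$. Since $u$ is bounded away from zero on $\operatorname{supp}\varphi$, Theorem \ref{thm-KKT} allows the test function $(u^{1-p}-k^{1-p})_+|\varphi|^p$. This gives
\[
\int_\Omega(u^{1-p}-k^{1-p})_+|\varphi|^p\,d\omega\le\int_{\{u<k\}}\big(pMX^{p-1}|\nabla\varphi|-(p-1)mX^p\big)\,dx.
\]
By Young's inequality the last integrand is at most $\Lambda|\nabla\varphi|^p$. Since the left side is nonnegative, H\"older's inequality also gives $\int_{\{u<k\}}X^pdx\le C\|\nabla\varphi\|_{L^p}^p$. Let $k\to\infty$, extend both bounds to $\varphi\in\D$ by Fatou's lemma, and take $\varphi\ge1$ q.e. on $E$.
\end{proof}

\begin{Lem}\label{lem-exhaust}
Let $\sigma\in\M_0^+(\Omega)$. There are increasing Borel sets $\Omega_j\Subset\Omega$ that cover $\sigma$-almost all of $\Omega$, such that $\sigma^j:=\sigma|_{\Omega_j}\in\D^*$, the function $\W\sigma^j$ is bounded, and the embedding $\D\to L^1(\Omega,d\sigma^j)$ is compact.
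\end{Lem}
\begin{proof}
By \cite{DM}, $\sigma$ has a density with respect to a nonnegative measure in $W^{-1,p'}(\R^n)$. Hence there are increasing Borel sets $B_j\Subset\Omega$ covering $\sigma$-almost all of $\Omega$, with $\sigma|_{B_j}\in\D^*$. Choose $R_j$ so large that $B_j':=B_j\cap\{\W(\sigma|_{B_j})\le R_j\}$ satisfies $\sigma(B_j\setminus B_j')\le2^{-j}$. The function $z:=\W(\sigma|_{B_j'})$ is at most $R_j$ on $B_j'$. Testing its equation with $(z-R_j)_+$ shows that $z\le R_j$ in $\Omega$. Put $\Omega_j:=\bigcap_{i\ge j}B_i'$.

If $\varphi_k\to0$ weakly in $\D$, then $\varphi_k\to0$ in $L^p_{loc}$, so $|\varphi_k|\to0$ weakly in $\D$. Thus $\int|\varphi_k|\,d\sigma^j\to0$, which proves compactness.
\end{proof}

\section{Superharmonic functions of finite generalized energy}\label{Sect:Energy}
\begin{Def}\label{def:sol}
Let $\Sup_\gamma$ be the class of positive $\A$-superharmonic functions $u$ with $\omega[u]\in\M_0^+(\Omega)$ and $u^{\kappa/p}\in\D$. A \emph{solution of finite $\gamma$-energy} to \eqref{problem} is a function $u\in\Sup_\gamma$ with $\omega[u]=f(\cdot,u)\,\sigma$.
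\end{Def}

For $u\in\Sup_\gamma$ we have $\|\nabla u^{\kappa/p}\|_{L^p}^p=(\kappa/p)^p\,\EE_\gamma[u]$. Theorem \ref{thm-Mazya} therefore gives
\begin{equation}\label{strong}
\int_0^\infty\capa(\{u>t\})\,d(t^\kappa)\le\frac{\kappa^p}{(p-1)^{p-1}}\,\EE_\gamma[u]=\frac{m\gamma}{\varepsilon_0}\,\EE_\gamma[u]<\infty.
\end{equation}
Let $\eta_j$ be the continuous function that equals $1$ on $[1/j,j]$, vanishes outside $[1/(2j),2j]$, and is linear on the two remaining intervals. Then $\eta_j\uparrow1$ on $(0,\infty)$ and $t|\eta_j'(t)|\le2$.

\begin{Lem}\label{lem-test}
{\rm(i)} Let $u\in\Sup_\gamma$ and $0<a<b<\infty$. If $\psi\in\D$ is bounded and vanishes q.e. outside $\{a\le u\le b\}$, then
\[
\int_\Omega\A(x,\nabla u)\cdot\nabla\psi\,dx=\int_\Omega\psi\,d\omega[u].
\]
{\rm(ii)} For $u\in\Sup_\gamma$,
\begin{equation}\label{identity}
\int_\Omega u^\gamma\,d\omega[u]=\gamma\int_\Omega(\A(x,\nabla u)\cdot\nabla u)\,u^{\gamma-1}\,dx.
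\end{equation}
{\rm(iii)} If $\nu\in\D^*$ is finite and nonzero and $\W\nu$ is bounded, then $\W\nu\in\Sup_\gamma$ for every $\gamma>0$.
\end{Lem}
\begin{proof}
(i) The set $\{a/2\le u\le2b\}$ has finite capacity, hence finite $\omega[u]$-measure by \eqref{picone}, and $|\nabla u|^p$ is integrable on it. Apply Theorem \ref{thm-KKT} with $h=1$ on $[a,b]$ and $\operatorname{supp}h\subseteq[a/2,2b]$. Then let $\varphi\to\psi$ in $\D$, boundedly and q.e., and note that $h(u)\psi=\psi$.

(ii) Take $\psi=u^\gamma\eta_j(u)$. The term containing $\eta_j'$ is at most $2M$ times the integral of $|\nabla u|^pu^{\gamma-1}$ over $\{u<1/j\}\cup\{u>j\}$, so it tends to zero.

(iii) Let $u=\W\nu$. Testing with $(u^\gamma-\delta^\gamma)_+$ gives
\[
m\gamma\int_{\{u>\delta\}}|\nabla u|^pu^{\gamma-1}dx\le\int_\Omega u^\gamma d\nu<\infty.
\]
So $(u^{\kappa/p}-\delta^{\kappa/p})_+$ stays bounded in $\D$ as $\delta\to0$, and $u^{\kappa/p}\in\D$.
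\end{proof}

\begin{Lem}\label{lem-kato}
Let $u,v\in\Sup_\gamma$. Then
\begin{equation}\label{kato}
\int_\Omega(v-u)_+^\gamma\,d\omega[u]\le\int_\Omega(v-u)_+^\gamma\,d\omega[v].
\end{equation}
If the right-hand side is zero, then $v\le u$ in $\Omega$.
\end{Lem}
\begin{proof}
Let $g\in C^1(\R)$ vanish on $(-\infty,\delta]$ for some $\delta>0$, with $g'\ge0$ compactly supported. Put
\[
\psi_j:=g(v-u)\,\eta_j(u)\eta_j(v),\qquad Z_j:=g(v-u)\,\nabla\big(\eta_j(u)\eta_j(v)\big).
\]
The function $\psi_j$ is a Lipschitz function of $(u^{\kappa/p},v^{\kappa/p})$, and Lemma \ref{lem-test}(i) applies to it for both $u$ and $v$. With $B:=\A(x,\nabla v)-\A(x,\nabla u)$, we obtain
\[
\begin{split}
\int_\Omega\psi_j\,d\omega[v]={}&\int_\Omega\psi_j\,d\omega[u]+\int_\Omega B\cdot Z_j\,dx\\
&+\int_\Omega\eta_j(u)\eta_j(v)\,g'(v-u)\,B\cdot(\nabla v-\nabla u)\,dx.
\end{split}
\]
Let $Y:=|\nabla\log u|+|\nabla\log v|$. By \eqref{picone} and \eqref{strong},
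\[
\int_\Omega v^\kappa Y^p\,dx=\int_0^\infty\int_{\{v>t\}}Y^p\,dx\,d(t^\kappa)<\infty.
\]
Now $Z_j=0$ a.e. outside $\{v>u+\delta\}\cap(\{u<1/j\}\cup\{v>j\})$. These sets decrease to a null set, and on them $|Z_j|\le CY$ and $|B|\le Cv^{p-1}Y^{p-1}$. Hence $\int B\cdot Z_j\,dx\to0$ and $\|Z_j\|_{L^p}\to0$. By monotone convergence,
\[
\int_\Omega g(v-u)\,d\omega[v]=\int_\Omega g(v-u)\,d\omega[u]+\int_\Omega g'(v-u)\,B\cdot(\nabla v-\nabla u)\,dx.
\]
The last integrand is nonnegative, so letting $g(t)\uparrow t_+^\gamma$ proves \eqref{kato}.

If the right side of \eqref{kato} is zero, strict monotonicity of $\A$ gives $g'(v-u)(\nabla v-\nabla u)=0$ a.e. Then $\nabla\psi_j=Z_j$, so $\psi_j\to0$ in $\D$, and $g(v-u)=0$ a.e. Since $g$ is arbitrary, $v\le u$.
\end{proof}

\begin{Prop}\label{prop-comp}
Let $u,v\in\Sup_\gamma$ and $q<p-1$. If $d\omega[v]\le(v/u)^q\,d\omega[u]$ on $\{v>u\}$, then $v\le u$ in $\Omega$.
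\end{Prop}
\begin{proof}
Put $w:=v/u$ and $d\rho:=v^\gamma d\omega[v]$. The measure $\rho$ is finite by \eqref{identity}. For $\lambda>1$, apply \eqref{kato} to $\lambda u$ and $v$, and use the hypothesis:
\[
\lambda^{p-1}\int_\Omega(1-\lambda/w)_+^\gamma\,w^{-q}\,d\rho\le\int_\Omega(1-\lambda/w)_+^\gamma\,d\rho.
\]
Fix $b>1$, and let $P_r(w):=\int_b^\infty(1-\lambda/w)_+^\gamma\lambda^{r-1}d\lambda$ for $r\in\R$. Integration in $\lambda$ gives
\begin{equation}\label{moments}
\int_\Omega w^{-q}P_{r+p-1}(w)\,d\rho\le\int_\Omega P_r(w)\,d\rho.
\end{equation}
Let $\delta:=p-1-q>0$. For $r\ne0$ we have $P_r(w)\le Cw^{\max(r,0)}$. For $w\ge4b$, integration over $w/4<\lambda<w/2$ gives $w^{-q}P_{r+p-1}(w)\ge cw^{r+\delta}$. Using \eqref{moments} successively with $r=-\delta/2,\ \delta/2,\ 3\delta/2,\dots$, we find that $\int w^r d\rho<\infty$ for every $r>0$.

Now let $r>0$ and $w>b$. The quotient $P_{r+p-1}(w)/P_r(w)$ is the mean of $\lambda^{p-1}$ over $(b,w)$ with weight $(1-\lambda/w)^\gamma\lambda^{r-1}$. It is at least the corresponding mean over $(0,w)$, which equals $\tau_rw^{p-1}$, where
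\[
\tau_r:=\frac{\mathrm B(r+p-1,\gamma+1)}{\mathrm B(r,\gamma+1)}\longrightarrow1\quad\text{as }r\to\infty,
\]
and $\mathrm B$ is the beta function. So \eqref{moments} gives $\tau_rb^\delta\int P_r(w)\,d\rho\le\int P_r(w)\,d\rho<\infty$. For large $r$ this forces $w\le b$ $\rho$-a.e. Letting $b\downarrow1$, we get $v\le u$ $\omega[v]$-a.e., and Lemma \ref{lem-kato} finishes the proof.
\end{proof}

\begin{Rem}\label{rem-linear}
In the linear case, $\Sup_\gamma$ consists exactly of the potentials $\g\omega$ with $0<\E_\gamma[\omega]<\infty$, so our solutions are those of \cite{SV}. One inclusion is Theorem \ref{thm-SV}. Conversely, let $u\in\Sup_\gamma$ and $\omega=\omega[u]$. The Riesz decomposition gives $\g\omega\le u$, so $0<\E_\gamma[\omega]<\infty$ by \eqref{identity}. Then $\g\omega\in\Sup_\gamma$, and $u=\g\omega$ by Proposition \ref{prop-comp} with $q=0$.
\end{Rem}

\section{Existence and uniqueness of positive solutions}\label{Sect:Soln}
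We begin with the two inequalities that hold at each level $t$.

\begin{Lem}\label{lem-level}
Let $u\in\Sup_\gamma$, $\omega:=\omega[u]$ and $t>0$.
\begin{itemize}
\item[(i)] If $\omega\ge f(\cdot,u)\sigma$, then $\{u>t\}$ is admissible for $(\sigma_t,\Lambda t^{p-1})$.
\item[(ii)] If $\omega\le f(\cdot,u)\sigma$, then for every $\varepsilon>0$,
\begin{equation}\label{level}
\int_{\{u>t\}}u^{1-p}\,d\omega\le\varepsilon\capa(\{u>t\})+\Lambda\,\cc(\sigma_t,\varepsilon t^{p-1}).
\end{equation}
Consequently, $u$ satisfies \eqref{apriori}.
\end{itemize}
\end{Lem}
\begin{proof}
(i) By (f2) and \eqref{picone}, for every Borel set $F$,
\[
t^{1-p}\sigma_t(F\cap\{u\le t\})\le\int_Fu^{1-p}f(x,u)\,d\sigma\le\Lambda\capa(F).
\]
(ii) Let $E$ be admissible for $(\sigma_t,\varepsilon t^{p-1})$. Again by (f2) and \eqref{picone},
\[
\begin{split}
\int_{\{u>t\}}u^{1-p}\,d\omega&\le t^{1-p}\sigma_t(\{u>t\}\setminus E)+\int_Eu^{1-p}\,d\omega\\
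&\le\varepsilon\capa(\{u>t\})+\Lambda\capa(E).
\end{split}
\]
This proves \eqref{level}. Integrating against $d(t^\kappa)$, and using \eqref{identity} and \eqref{strong}, we get
\[
m\gamma\,\EE_\gamma[u]\le\int_\Omega u^\gamma\,d\omega\le\frac{\varepsilon}{\varepsilon_0}\,m\gamma\,\EE_\gamma[u]+\Lambda I_\gamma(\varepsilon).
\]
Since $\EE_\gamma[u]$ is finite, \eqref{apriori} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) follows from Lemma \ref{lem-level}(i) and \eqref{strong}, and the estimate in (ii) from Lemma \ref{lem-level}(ii). We now construct a solution, assuming that $I_\gamma(\varepsilon)<\infty$ for some $\varepsilon<\varepsilon_0$. Let $\Omega_j$ and $\sigma^j$ be as in Lemma \ref{lem-exhaust}.

$\bullet$ Step 1: a lower barrier. By (f2) and Egorov's theorem, there are $j_0$ and a Borel set $S\subseteq\Omega_{j_0}$ with $\sigma(S)>0$ on which $f(x,t)/t^{p-1}\to\infty$ uniformly as $t\to0$. The function $z:=\W(\sigma|_S)$ is positive and bounded, and $\inf_Sz>0$. Hence, for a sufficiently small $\delta\in(0,1)$, the function $\underline u:=\delta z$ satisfies
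\[
\LL\underline u=\delta^{p-1}\sigma|_S,\qquad f(x,\underline u(x))\ge\delta^{p-1}\quad\text{on }S.
\]

$\bullet$ Step 2: truncated problems. For $j\ge j_0$ and $t\in\R$, let
\[
f_j(x,t):=\min\{f(x,\max(t,\underline u(x))),\,j\}.
\]
This function is bounded and continuous in $t$, and $\D\to L^1(\Omega,d\sigma^j)$ is compact. So the map $u\mapsto f_j(\cdot,u)\sigma^j$ takes weakly convergent sequences in $\D$ to norm convergent sequences in the dual space. The operator $u\mapsto\LL u-f_j(\cdot,u)\sigma^j$ is therefore bounded, coercive and pseudomonotone, and it has a zero $u_j\in\D$ \cite[Ch. 2]{Li}.

On $\{u_j<\underline u\}$ we have $\LL u_j\ge\LL\underline u$ by Step 1. Testing with $(\underline u-u_j)_+$ shows that $u_j\ge\underline u$. Thus
\[
u_j=\W(g_j\sigma),\qquad g_j:=\chi_{\Omega_j}\min\{f(\cdot,u_j),j\}.
\]
Since $u_j\le j^{1/(p-1)}\W\sigma^j$, Lemma \ref{lem-test}(iii) gives $u_j\in\Sup_\gamma$. By Lemma \ref{lem-level}(ii), the energies $\EE_\gamma[u_j]$ are bounded.

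$\bullet$ Step 3: the limit. Along a subsequence, $u_j^{\kappa/p}$ converges to some $\varphi$ weakly in $\D$, a.e., and, by Lemma \ref{lem-exhaust}, $\sigma$-a.e. By Theorem \ref{thm-TW} there is an $\A$-superharmonic function $u\ge\underline u$ with $u^{\kappa/p}=\varphi$ a.e. and $g_j\sigma\to\omega[u]$. Both $u^{\kappa/p}$ and $\varphi$ are quasicontinuous, so they agree $\sigma$-a.e. Hence $g_j\to f(\cdot,u)$ $\sigma$-a.e.

Let $F\subset\Omega$ be compact and $c:=\inf_F\underline u>0$. On $F\cap\{u_j\le R\}$ we have $g_j\le(R/c)^{p-1}f(\cdot,c)$ by (f2). By \eqref{identity},
\[
\int_{\{u_j>R\}}g_j\,d\sigma\le R^{-\gamma}\int_\Omega u_j^\gamma\,d\omega[u_j]\le CR^{-\gamma}.
\]
So the $g_j$ are uniformly integrable on $F$. Vitali's theorem gives $\omega[u]=f(\cdot,u)\sigma$, and (ii) is proved.

$\bullet$ Step 4: optimality of $\Lambda$. Let $\LL=-\Delta$ in $\R^n$, let $\sigma$ be the equilibrium measure of the closed unit ball $B$, and let $f(t)=\max(t,1)$. Then $u=\min(1,|x|^{2-n})$ is a solution of finite $\gamma$-energy. For $t\ge1$ we have $\sigma_t=t\sigma$. If $E$ is admissible for $(t\sigma,\varepsilon t)$, then \eqref{picone} gives
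\[
\capa(E)\ge\sigma(E)=\sigma(B)-\sigma(B\setminus E)\ge(1-\varepsilon)\capa(B).
\]
Hence $I_\gamma(\varepsilon)=\infty$ for all $\varepsilon<1$.

$\bullet$ Step 5: optimality of $\varepsilon_0$. Let $\sigma$ be Lebesgue measure, and for $x\ne0$ let
\[
f(x,t)=\varepsilon_0(n-2)^2|x|^{-2}\,t+\chi_B(x)(1-t)_+.
\]
The inequality $(n-2)^2\int_F|x|^{-2}dx\le\capa(F)$ is an equality for balls centered at the origin, so it holds for all $F$ by symmetrization. Thus $B$ is admissible for $(\sigma_t,\varepsilon_0t)$ when $t<1$, and the empty set is admissible when $t\ge1$. So $I_\gamma(\varepsilon_0)\le\capa(B)$.

Suppose that $u$ is a solution of finite $\gamma$-energy, and let $\bar u(r)$ be its mean over $\{|x|=r\}$. Put $a:=(n-2)/(\gamma+1)$ and $y(\tau):=e^{a\tau}\bar u(e^\tau)$. Hardy's inequality gives $\int u^{\gamma+1}|x|^{-2}dx<\infty$, so $y\in L^{\gamma+1}(\R)$ by Jensen's inequality. Since $\varepsilon_0(n-2)^2=a(n-2-a)$, the equation implies
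\[
y''+(n-2-2a)\,y'\le0
\]
in distributions. So $y$ is a positive concave function of $e^{-(n-2-2a)\tau}\in(0,\infty)$, or of $\tau\in\R$ if $\gamma=1$. It is therefore monotone, which contradicts $y\in L^{\gamma+1}(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iff}]
For $N\ge1$, condition \eqref{uniform} gives $\sigma_{Nt}\le N^q\sigma_t$. A set admissible for $(\sigma_t,\varepsilon t^{p-1})$ is thus admissible for $(\sigma_{Nt},\varepsilon N^{q-p+1}(Nt)^{p-1})$, and
\[
I_\gamma(\varepsilon)\le I_\gamma(\varepsilon N^{q-p+1})\le N^\kappa I_\gamma(\varepsilon).
\]
Hence $I_\gamma(\varepsilon)\approx I_\gamma(1)$ for each fixed $\varepsilon$. Theorem \ref{thm-main} now gives the criterion and the estimate. If $u$ and $v$ are two solutions, then $f(x,v)\le(v/u)^qf(x,u)$ on $\{v>u\}$. Proposition \ref{prop-comp} gives $v\le u$, and $u=v$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-green}]
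We may assume $0\le q<1$. We first show that, for $\nu\in\M_0^+(\Omega)$,
\begin{equation}\label{c-green}
\cc(\nu,2\Lambda t)\le\frac{\nu(\{\g\nu>t\})}{mt}.
\end{equation}
We may suppose that $\nu\ne0$ and that the right side is finite, so that $\g\nu\not\equiv\infty$. By \eqref{picone}, the set $E:=\{\g\nu>2t\}$ is admissible for $(\nu,2\Lambda t)$. Let $\nu_0$ be the restriction of $\nu$ to the closed set $\{\g\nu\le t\}$. The maximum principle gives $\g\nu_0\le t$, so $E\subseteq\{\g(\nu-\nu_0)>t\}$. Now \eqref{weak} yields \eqref{c-green}. With $\nu=\sigma_t$ we obtain $I_\gamma(2\Lambda)\le CJ_\gamma$. By Theorem \ref{thm-iff}, if $J_\gamma<\infty$ then a solution exists and $\EE_\gamma[u]\le CJ_\gamma$.

Conversely, let $u=\g\omega$ be a solution. For $\delta\in(0,1)$, let $\nu'$ and $\nu''$ be the restrictions of $\sigma_t$ to $\{u\le\delta t\}$ and $\{u>\delta t\}$. By \eqref{uniform}, $d\nu'\le(t/u)^qd\omega$. By the maximum principle, $\g(\omega|_{\{u\le\tau\}})\le\tau$ for all $\tau>0$. Summing over the sets $\{2^{-k-1}\delta t<u\le2^{-k}\delta t\}$, we get
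\[
\g\nu'\le\sum_{k\ge0}(2^{k+1}/\delta)^q\,2^{-k}\delta t\le t/2,
\]
provided that $\delta=\delta(q)$ is small. Hence $\{\g\sigma_t>t\}\subseteq\{\g\nu''>t/2\}$. Lemma \ref{lem-level}(i) and \eqref{weak} give
\[
\sigma_t(\{\g\sigma_t>t\})\le\nu''(\Omega)+\Lambda t\capa(\{\g\nu''>t/2\})\le C\sigma_t(\{u>\delta t\}).
\]
Using the two monotonicity assumptions on $f$, and then \eqref{identity}, we conclude that
\[
\begin{split}
J_\gamma&\le C\int_\Omega\int_0^{u/\delta}f(x,t)\,t^{\gamma-1}dt\,d\sigma\\
&\le\frac{C\delta^{-\gamma-q}}{\gamma+q_0}\int_\Omega u^\gamma f(x,u)\,d\sigma\le C\,\EE_\gamma[u].\qedhere
\end{split}
\]
\end{proof}

\begin{Rem}\label{rem-sums}
A sum of two right-hand sides of the form $f(x,u)\sigma$ is again of this form, with respect to the sum of the two measures. Moreover,
\[
\max_{i=1,2}\cc(\nu_i,\lambda)\le\cc(\nu_1+\nu_2,\lambda)\le\cc(\nu_1,\lambda/2)+\cc(\nu_2,\lambda/2).
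\]
By Theorem \ref{thm-iff}, an equation with finitely many nonzero uniformly sublinear terms is thus solvable in $\Sup_\gamma$ exactly when each one-term equation is. For $\sigma u^q+\mu$, Theorem \ref{thm-green} then gives \eqref{SVcond}, together with $\EE_\gamma[u]\approx\E_s[\sigma]+\E_\gamma[\mu]$. The assumption $\sigma,\mu\in\M_0^+(\Omega)$ loses nothing here: by Theorem \ref{thm-SV}, it follows both from \eqref{SVcond} and from the existence of a solution.
\end{Rem}

\begin{proof}[Proof of Corollary \ref{cor-hardy}]
Note that $d^at^q=t^{p-1}d^{-p}(d^b/t)^{p-1-q}$. By Hardy's inequality, $\{d^b>t\}$ is admissible for $(\sigma_t,C_Ht^{p-1})$. The test function $\min(1,(2d/r-1)_+)$ gives $\capa(\{d>r\})\le(2/r)^p|\{r/2<d\le r\}|$. Hence
\[
I_\gamma(C_H)\le\int_0^\infty\capa(\{d>r\})\,d(r^{b\kappa})\le C\int_\Omega d^{\,b\kappa-p}\,dx,
\]
which proves sufficiency.

Conversely, let $u$ be a solution and $Q$ a Whitney cube of $\Omega$. By \eqref{picone}, the mean of $(d^b/u)^{p-1-q}$ over $Q$ is bounded independently of $Q$. By Jensen's inequality, the mean of $(u/d^b)^\kappa$ is bounded below by a positive constant. Summing over the cubes and applying Hardy's inequality to $u^{\kappa/p}$, we get $\int_\Omega d^{\,b\kappa-p}dx\le C\int_\Omega u^\kappa d^{-p}dx<\infty$.
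\end{proof}

\begin{Rem}
Condition \eqref{SVcond} is not sufficient for any $q<-\gamma$. In that range $-1<s<0$. Take $\LL=-\Delta$ in a ball, $\mu=0$, and $d\sigma=d^a\,dx$ with $(a+2)(s+1)=1$. Then $b\kappa-2=-1$, so there is no solution of finite $\gamma$-energy. But $\g\sigma\ge cd$ and $a+s>-1$, so $\E_s[\sigma]<\infty$.
\end{Rem}

\section{Optimal constants}\label{Sect:Sharp}
In this section we work in the setting of Theorem \ref{thm-sharp}. Write
\[
r:=\gamma+q,\qquad\beta:=1-q,\qquad v:=\g\sigma,\qquad z:=v/u^{\beta}.
\]
Then $s=r/\beta$ and $K=\beta r/\gamma$, and $K\ge1$ exactly when $r\le1$. By \eqref{identity},
\begin{equation}\label{ratio2}
R[\sigma]=\int_\Omega u^r\,d\sigma\Big/\int_\Omega u^rz^s\,d\sigma.
\end{equation}

\begin{Lem}\label{lem-square}
Suppose that $\sigma$ has compact support and $v$ is bounded. Let $(a,\theta,b)$ be one of the triples
\begin{equation}\label{triples}
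\Big(1,\ \frac{r-1}{q},\ 1\Big),\qquad\Big(\frac1K,\ \frac{r(1-r)}{q\beta},\ \beta\Big).
\end{equation}
Then, with $h:=\log(v/u^b)$,
\begin{equation}\label{square}
\int_\Omega u^rz^{-\theta}(z-a)\,d\sigma=a\theta\int_\Omega u^{\gamma+1}z^{1-\theta}\,\A\nabla h\cdot\nabla h\,dx.
\end{equation}
\end{Lem}
\begin{proof}
For large $C$ we have $\LL(Cv)\ge(Cv)^q\sigma$, so $u\le Cv$ by Proposition \ref{prop-comp}. Also $u=\g(u^qd\sigma)\ge cv$, because $u$ is bounded away from zero on $\operatorname{supp}\sigma$. Thus $u\approx v$ and $z\approx u^q$. As bounded potentials of finite measures, $u$ and $v$ belong to $\Sup_e$ for every $e>0$.

Put $P:=u^\gamma z^{1-\theta}$ and $Q:=-au^rz^{-\theta}$. Then $|P|+|Q|\le Cu^e$, where $e:=r-q\theta$. This exponent is positive: it equals $1$ for the first triple and $r\gamma/\beta$ for the second. By Lemma \ref{lem-test}(i), we may test the equation for $u$ with $P\eta_j(u)$ and the equation for $v$ with $Q\eta_j(u)$. For large $j$, adding the results gives
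\[
\int_\Omega u^rz^{-\theta}(z-a)\,d\sigma=\int_\Omega\eta_j(u)\,(\A\nabla u\cdot\nabla P+\A\nabla v\cdot\nabla Q)\,dx+o(1).
\]
Indeed, the terms containing $\eta_j'$ are bounded by
\[
C\int_{\{u<1/j\}}\big(u^{e-1}|\nabla u|^2+v^{e-1}|\nabla v|^2\big)\,dx\longrightarrow0.
\]
Let $X:=\A^{1/2}\nabla\log u$ and $Y:=\A^{1/2}\nabla\log v$. Differentiation shows that $\A\nabla u\cdot\nabla P+\A\nabla v\cdot\nabla Q$ equals $u^{\gamma+1}z^{1-\theta}$ times
\[
(r-1+\beta\theta)|X|^2+\big(1-\theta-a(r+\beta\theta)\big)X\cdot Y+a\theta|Y|^2.
\]
For the first triple, the three coefficients are $\theta,-2\theta,\theta$. For the second, they are $\beta^2,-2\beta,1$, each multiplied by $a\theta=\gamma(1-r)/(q\beta^2)$. In both cases the form equals $a\theta|Y-bX|^2$. Monotone convergence now gives \eqref{square}, whose right side is read as zero when $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
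We first reduce (i) and (ii) to the situation of Lemma \ref{lem-square}. Let $\sigma^j$ be as in Lemma \ref{lem-exhaust}, and let $u_j\in\Sup_\gamma$ solve $\LL u_j=\sigma^ju_j^q$. By Proposition \ref{prop-comp}, the $u_j$ increase and are bounded by $u$. Their limit $\tilde u$ satisfies $\tilde u=\g(\tilde u^qd\sigma)$ and $\int\tilde u^rd\sigma<\infty$. So $\tilde u=u$ by Remark \ref{rem-linear} and uniqueness. Monotone convergence gives $R[\sigma^j]\to R[\sigma]$.

For $y>0$ the function $k\mapsto(y-1)y^k$ is nondecreasing. By the mean value theorem, $(y^s-1)/s=(y-1)y^k$ for some $k$ between $0$ and $s-1$. Hence $(y^s-1)/s\ge(y-1)y^{-\theta}$ if $\theta\ge\max(0,1-s)$, and the reverse inequality holds if $\theta\le\min(0,1-s)$. Take $y=z/a$ and integrate against $u^rd\sigma$. The left side of \eqref{square} has the sign of $\theta$, so \eqref{ratio2} gives
\begin{equation}\label{twocases}
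\begin{aligned}
R[\sigma]&\le a^{-s}\quad\text{if }\theta\ge\max(0,1-s),\\
R[\sigma]&\ge a^{-s}\quad\text{if }\theta\le\min(0,1-s).
\end{aligned}
\end{equation}

$\bullet$ First triple: $a^{-s}=1$. The first condition in \eqref{twocases} holds when $r\ge1$. The second holds when $r\le1-q^2$.

$\bullet$ Second triple: $a^{-s}=K^s$. Here $\theta$ has the sign of $1-r$, and
\[
\theta+s-1=\frac{\gamma(1-r)+q^2}{q\beta}.
\]
So the first condition holds when $r\le1$, and the second when $\gamma(r-1)\ge q^2$. This proves (i) and (ii).

To prove (iii), fix $x_0\in\Omega$ and let $g:=c\,\g\delta_{x_0}$, with $c>0$ so small that $\{g\ge1\}$ is compact. For $t\ge1$ we have $\min(g,t)=\g\rho_t$, where $\rho_t$ is carried by $\{g=t\}$. Its mass is $c$, since $(g-t)_+$ has compact support. For $\sigma=\rho_1$ we get $u=v=\min(g,1)$ and $R[\sigma]=1$.

Next let $k:=1/(\gamma+1)$, $l:=\beta k$ and $N>1$. Put $U(t):=\min(t,t^k,N^k)$, so that
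\[
d\pi:=-U''=(1-k)\,\delta_1+k(1-k)\,t^{k-2}\chi_{(1,N)}\,dt+kN^{k-1}\delta_N.
\]
The function $u:=U(g)$ is the potential of $\omega:=\int\rho_t\,d\pi(t)$. It solves $\LL u=\sigma u^q$ for $\sigma:=u^{-q}\omega$, and
\[
\int_\Omega u^r\,d\sigma=c\int U^\gamma\,d\pi=c\,\big(k(1-k)\log N+1\big).
\]
Furthermore $v=V(g)$, where $V(t)=\int\min(t,\tau)\,U(\tau)^{-q}\,d\pi(\tau)$. We have
\[
\int_0^\infty\min(t,\tau)\,\tau^{l-2}\,d\tau=\frac{t^l}{l(1-l)},\qquad\frac{k(1-k)}{l(1-l)}=\frac1K.
\]
Therefore, uniformly in $N$,
\[
t^{-l}V(t)=K^{-1}+O\big(t^{-l}+(t/N)^{1-l}\big),\qquad1\le t\le N.
\]
Since $l(s+1)=1$, it follows that
\[
\E_s[\sigma]=c\int V^sU^{-q}\,d\pi=c\,K^{-s}k(1-k)\log N+O(1).
\]
Thus $R[\sigma]\to K^s$ as $N\to\infty$. Both $1$ and $K^s$ are limits of values of $R$, so the constants in (i) and (ii) are optimal.

Finally, let $r=1$. Then $K=1$, $s>1$, and \eqref{square} reads $\int u(z-1)\,d\sigma=0$. In the last example $V(1)=\int U^{-q}d\pi<\int d\pi=1$, so $z<1$ on $\{g=1\}$, a set of positive $\sigma$-measure. Since $z^s-1>s(z-1)$ for $z\ne1$, formula \eqref{ratio2} gives $R[\sigma]<1$.
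\end{proof}

\begin{thebibliography}{HKM}
\bibitem[An]{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. \textbf{34} (1986), 274--290.
\bibitem[BO]{BO} L. Boccardo and L. Orsina, \emph{Semilinear elliptic equations with singular nonlinearities}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 363--380.
\bibitem[BrO]{BrO} H. Brezis and L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. \textbf{10} (1986), 55--64.
\bibitem[DM]{DM} G. Dal Maso, \emph{On the integral representation of certain local functionals}, Ricerche Mat. \textbf{32} (1983), 85--113.
\bibitem[H1]{H1} T. Hara, \emph{Quasilinear elliptic equations with sub-natural growth terms in bounded domains}, NoDEA Nonlinear Differential Equations Appl. \textbf{28} (2021); arXiv:2005.14377.
\bibitem[H2]{H2} T. Hara, \emph{Trace inequalities of the Sobolev type and nonlinear Dirichlet problems}, Calc. Var. Partial Differential Equations \textbf{61} (2022); arXiv:2102.09697.
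\bibitem[HS]{HS} T. Hara and A. Seesanea, \emph{Existence of minimal solutions to quasilinear elliptic equations with several sub-natural growth terms}, Nonlinear Anal. \textbf{197} (2020), 111847.
\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Dover, 2006.
\bibitem[KKT]{KKT} T. Kilpel\"ainen, T. Kuusi and A. Tuhola-Kujanp\"a\"a, \emph{Superharmonic functions are locally renormalized solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 775--795.
\bibitem[Kl]{Kl} T. Klimsiak, \emph{Positive solutions for sublinear equations with compact positivity-improving resolvent}, arXiv:2605.10570.
\bibitem[LM]{LM} A. C. Lazer and P. J. McKenna, \emph{On a singular nonlinear elliptic boundary-value problem}, Proc. Amer. Math. Soc. \textbf{111} (1991), 721--730.
\bibitem[Li]{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
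\bibitem[MS]{MS} A. C. May and A. Seesanea, \emph{Nonlocal sublinear elliptic problems involving measures}, arXiv:2310.12576.
\bibitem[M]{M} V. Maz'ya, \emph{Sobolev Spaces, with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.
\bibitem[MN]{MN} V. Maz'ya and Yu. Netrusov, \emph{Some counterexamples for the theory of Sobolev spaces on bad domains}, Potential Anal. \textbf{4} (1995), 47--65.
\bibitem[PV]{PV} N. C. Phuc and I. E. Verbitsky, \emph{Uniqueness of entire solutions to quasilinear equations of $p$-Laplace type}, arXiv:2208.13272.
\bibitem[SV]{SV} A. Seesanea and I. E. Verbitsky, \emph{Solutions to sublinear elliptic equations with finite generalized energy}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No. 6; arXiv:1804.09255.
\bibitem[SHS]{SHS} T. T. Shwe, K. Hirata and A. Seesanea, \emph{Dirichlet problem for Lane--Emden type equations with several sublinear terms}, arXiv:2605.07283.
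\bibitem[SZ]{SZ} Y. Sun and D. Zhang, \emph{The role of the power 3 for elliptic equations with negative exponents}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 909--922.
\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{On the weak continuity of elliptic operators and applications to potential theory}, Amer. J. Math. \textbf{124} (2002), 369--410.
\bibitem[V]{V} I. E. Verbitsky, \emph{Global pointwise estimates of positive solutions to sublinear equations}, Algebra i Analiz \textbf{34} (2022), no. 3, 296--330; arXiv:2203.02531.
\end{thebibliography}
\end{document}
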